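\documentclass[letterpaper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage,colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Failure of the $L_p$ Baum-Connes Conjecture]{Idempotents in $L_p$ Group Algebras and Failure of the $L_p$ Baum-Connes Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L_p$ Baum-Connes conjecture predicts the $K$-theory of the algebra $B^p_r(G)$ generated by a discrete group $G$ acting on $\ell_p(G)$, and the prediction does not involve $p$. In this paper, we construct a finitely presented group for which the conjecture, without coefficients, fails for every $p\in(1,\infty)$. We also construct a finitely generated group for which the range of the canonical trace on $K_0(B^p_r(G))$ is different for any two exponents in $[1,2]$. For this group, none of the comparison maps of Liao and Yu between distinct exponents in $[1,2]$ is an isomorphism on $K$-theory.
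\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a countable group $G$ and $p\in[1,\infty)$, let $B^p_r(G)$ be the closure of $\C G$ in the algebra of bounded operators on $\ell_p(G)$. Thus $B^1_r(G)=\ell_1(G)$ and $B^2_r(G)=C^*_r(G)$. The $L_p$ Baum-Connes conjecture, which goes back to unpublished work of Kasparov and Yu (see \cite{Ch1,LY}), asserts that the assembly map
\[\mu_p:K^G_*(\underline{E}G)\rightarrow K_*(B^p_r(G))\]
is an isomorphism. Chung developed quantitative $K$-theory for Banach algebras \cite{Ch1} as a tool for studying this conjecture, and applied it to actions with finite dynamical complexity \cite{Ch2}.

The domain of $\mu_p$ does not involve $p$, so the conjecture predicts that $K_*(B^p_r(G))$ is independent of $p$. Liao and Yu \cite{LY} proved this independence for hyperbolic groups and some other groups with rapid decay, and asked whether it always holds \cite[Section 5, Problem 3]{LY}. To compare exponents, they used the completion $B^{p,*}_r(G)$ of $\C G$ in the norm $\max(\|a\|_p,\|a^*\|_p)$, where $\|\cdot\|_p$ is the operator norm on $\ell_p(G)$. Interpolation gives canonical maps $B^{q,*}_r(G)\rightarrow B^{p,*}_r(G)$ for $1\leq q<p\leq2$. Further positive results are known for groupoids of slow growth \cite{AOP} and for metric spaces \cite{ZZ,WXYZ}.

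In the negative direction, Chung and Nowak \cite{CN} showed that certain expanders violate the coarse form of the conjecture for all $p\in(1,\infty)$, as they do for $p=2$ \cite{HLS}. For groups without coefficients, a recent preprint of OpenAI \cite{OAI} constructs a projection with irrational trace in a reduced group $C^*$-algebra, and Yu \cite{Yu26} has shown that the trace can be prescribed. This disproves the conjecture for $p=2$. By the semicontinuity theorem \cite[Theorem 1.3]{LY}, it also disproves it for $p$ in some neighborhood of $2$. That argument gives no information about the remaining exponents, and it does not distinguish any two exponents in $(1,\infty)$. We settle both matters. Throughout, $\tau(\sum a(g)g)=a(1)$ is the canonical trace.

\begin{thm}\label{thmA}
There is a finitely presented group $G$ such that, for every $p\in(1,\infty)$, the algebra $B^p_r(G)$ contains an idempotent with irrational trace. Consequently $\mu_p$ fails to be surjective, even rationally, for every $p\in(1,\infty)$.
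\end{thm}

\begin{thm}\label{thmB}
There is a group $G$ with three generators with the following property. Whenever $1\leq q<p\leq2$, there is an idempotent $e\in B^{p,*}_r(G)$ such that no nonzero integer multiple of $\tau(e)$ belongs to $\tau_*(K_0(B^q_r(G)))$. In particular, for all such $q$ and $p$,
\begin{enumerate}
\item there is no trace-preserving homomorphism $K_0(B^p_r(G))\rightarrow K_0(B^q_r(G))$;
\item the cokernel of the canonical map $K_0(B^{q,*}_r(G))\rightarrow K_0(B^{p,*}_r(G))$ has infinite rank.
\end{enumerate}
\end{thm}

Conjugate exponents always give the same $K$-theory \cite[Theorem 1.1]{LY}, so Theorem \ref{thmB} separates all the exponents that can be separated.

We take the following scheme from \cite{OAI}, in the binary form used in \cite{Yu26}. One places expanders in a Cayley graph by graphical small cancellation, following Gromov \cite{Gro} and Osajda \cite{Osa}. One then forms an extension by an abelian group of lamps, as Austin did for von Neumann algebras \cite{Aus}. The lamps select a subgraph, and linear codes force each expander to be either fully selected or far from it. The adjacency operator $T$ of the selected subgraph then has a spectral gap on $\ell_2$. Our proofs add three ideas to this scheme.

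First, the $\ell_1$ norm of $T$ grows with the number of labels, which is fixed only after the expanders. Interpolation therefore carries the gap only a short distance from $p=2$. We introduce a second, nonamenable group of lamps. Its lamps commute along each expander, but the lamps of different types at one vertex generate a free product. They preserve the spectral gap, and they bring the norm of $T$ down to at most $2$ on $\ell_r$, with $r>1$ as close to $1$ as we please.

Second, we twist the expanders by a central extension. The characters of the center put signs on the edges, and certain rare characters produce an eigenvalue near a prescribed number $\theta$. If $d$ is the degree of the graphs and $p'$ is conjugate to $p$, then this eigenvalue gives an idempotent on $\ell_p$ once $\theta$ is somewhat larger than $d^{-1/p'}$.

Third, we show that if $\theta\leq(3d)^{-1/q'}$, then no idempotent on $\ell_q$ can recognize the rare characters in the same way. Here we use the viewpoint of \cite{Ch1}: every $K_0$ class comes from a quasi-idempotent with finite propagation. The estimate is an $\ell_{q'}$ relative of the second moment and low degree computations at the Kesten-Stigum threshold for planted partitions \cite{MNS,HS}. A Baire category argument over central quotients turns it into a statement about the canonical trace.

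Section 2 collects facts about convolution algebras. The signed expanders are constructed in section 3, and the geometry of the associated group is described in section 4. In section 5, we add the lamps and obtain the idempotents. Theorems \ref{thmA} and \ref{thmB} are proved in sections 6 and 7, and section 8 records what they leave open.

\section{Convolution Algebras, Traces, and Quasi-Idempotents}

In this section, we fix notation and recall how traces obstruct surjectivity of assembly. All groups are countable and discrete.

\subsection{Convolution algebras and assembly}

An $m\times m$ matrix $a$ over $\C G$ acts on $\ell_p(G\times\{1,\ldots,m\})$. We write $\|a\|_p$ for its operator norm and $\tau(a)$ for the sum of the traces of its diagonal entries. We have $\|a^*\|_p=\|a\|_{p'}$. By the Riesz-Thorin theorem, for $1<p\leq 2$ the identity on $\C G$ extends to contractive homomorphisms from $B^{p,*}_r(G)$ to $B^{s,*}_r(G)$ and $B^s_r(G)$ for all $s\in[p,p']$. An inclusion of groups induces isometric inclusions of all these algebras. All of these maps preserve $\tau$. The coefficient function of $a\in B^p_r(G)$ is $a\delta_1$, so its $\ell_p$ norm is at most $\|a\|_p$.

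We take $\mu_p$ to be Lafforgue's assembly map into $K_*(\ell_1(G))$ \cite{Laf}, followed by the map induced by $\ell_1(G)\rightarrow B^p_r(G)$. Then $\mu_2$ is the usual Baum-Connes map \cite{Laf}, and $\tau_*\circ\mu_p=\tau_*\circ\mu_2$. L\"uck \cite[Theorem 0.3]{Luck} proved that the latter takes only rational values. This gives the following.

\begin{prop}\label{rational}
Every class in the image of $\mu_p$ in $K_0(B^p_r(G))$ has rational trace.
\end{prop}

The same applies to any model of $\mu_p$ that factors through $K_*(B^{p,*}_r(G))$ compatibly with $\mu_2$, such as the one given by localization algebras in \cite[Section 2.2]{CN}.

\begin{lem}\label{quotient}
If $Z$ is a locally finite central subgroup of $G$, then the quotient map from matrices over $\C G$ to matrices over $\C[G/Z]$ is contractive for every norm $\|\cdot\|_p$.
\end{lem}

\begin{proof}
If $Z$ is finite, pulling back functions from $G/Z$ intertwines the actions and multiplies all norms by $|Z|^{1/p}$. In general, fix a matrix $a$ and a finitely supported vector $\xi$ on $G$. There is a finite subgroup $Z'\leq Z$ such that any two points in the supports of $\xi$ and $a\xi$ that agree modulo $Z$ already agree modulo $Z'$. The push-forwards of $\xi$ and $a\xi$ then have the same norms on $G/Z$ as on $G/Z'$, and the finite case applies.
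\end{proof}

For such a subgroup $Z$, put $\widehat a(\chi)=\sum_{z\in Z}a(z)\chi(z)$ for $a\in\C G$ and $\chi\in\widehat Z$. This extends to the conditional expectation $C^*_r(G)\rightarrow C^*(Z)=C(\widehat Z)$. Let $\omega\leq\widehat Z$ be a closed subgroup with annihilator $\omega^\perp\leq Z$, and let $a_\omega$ be the image of $a\in C^*_r(G)$ in $C^*_r(G/\omega^\perp)$. Then, for Haar probability measure on $\omega$,
\begin{equation}\label{average}
\tau(a_\omega)=\int_\omega\widehat a(\chi)\,d\chi.
\end{equation}
Indeed, this is clear on $\C G$, and both sides are continuous.

\subsection{Quasi-idempotents}

Suppose that $a$ is an element of a unital Banach algebra with $\|a^2-a\|\leq\frac1{20}$. Put
\[\kappa_L(a)=a+\Bigl(a-\frac12\Bigr)\sum_{l=1}^L\binom{2l}{l}(a-a^2)^l,\qquad\kappa(a)=\lim_{L\to\infty}\kappa_L(a).\]
Since $(2a-1)^2=1-4(a-a^2)$, the binomial series gives $(2\kappa(a)-1)^2=1$. Thus $\kappa(a)$ is an idempotent. It is the one used in \cite[Section 3.3]{Ch1} to pass from quantitative to ordinary $K$-theory. The polynomial $\kappa_L$ has degree $2L+1$, and
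\begin{equation}\label{kappa}
\|\kappa(a)-\kappa_L(a)\|\leq(\|a\|+1)5^{-L}.
\end{equation}

\begin{lem}\label{countable}
Let $x\in K_0(B^q_r(G))$. There exist a rational number $q_0\in[1,q]$, an integer $k_0$, and a matrix $a$ over $\mathbb{Q}(\sqrt{-1})[G]$ such that $\|a^2-a\|_{q_0}\leq\frac1{20}$ and $\tau(\kappa(a))=k_0+\tau_*(x)$.
\end{lem}

\begin{proof}
Write $x=[e]-[I_{k_0}]$. If $a$ is close enough to $e$, then $\|a^2-a\|_q<\frac1{20}$, and $\kappa(a)$ is close to $e$ and hence similar to it. By interpolation between $1$ and $q$, the inequality persists for $q_0\leq q$ close to $q$. The number $\tau(\kappa(a))=\lim_L\tau(\kappa_L(a))$ does not depend on the exponent.
\end{proof}

\section{Signed Expanders}

In this section, we construct finite graphs together with large linear families of signings whose spectra are under control. We use the parameters
\[d=4^h,\qquad\rho=h^22^{-h},\]
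where the integer $h$ exceeds an absolute constant. In particular $6/\sqrt d\leq\rho\leq\frac1{20}$. The graphs are indexed by positive integers $n$, and we put
\[D=D_n=2^{dn},\qquad k=D^{200},\qquad Z_n=M_k(\F).\]
The particular powers of $D$ below serve only to keep several scales apart. Asymptotic notation refers to $n\to\infty$ with $d$ fixed.

We regard $Z_n$ as an additive group. Its dual $V_n$ is identified with $M_k(\F)$ by $B(z)=(-1)^{\Tr(B^Tz)}$. Put $\theta_B=2^{-\rank B}$. If $u,v\in\F^k$ are independent and uniform, then
\begin{equation}\label{bias}
\mathbb{E}\,(-1)^{u^TBv}=\mathbb{P}(Bv=0)=2^{-\rank B}.
\end{equation}

Let $\Theta$ be a finite simple graph of degree at most $d$, with $|\Theta|$ vertices, and let $\zeta$ be a function from its edges to $Z_n$. Let $A_B$ be the symmetric matrix with entry $d^{-1}B(\zeta(e))$ at each edge $e$ and zeros elsewhere. Thus $dA_0$ is the adjacency matrix. Let $\Pi$ be the orthogonal projection onto the constant functions. For a set $c$ of edges, put $\zeta(c)=\sum_{e\in c}\zeta(e)$. We call $c$ \emph{even} if each vertex meets an even number of its edges. A \emph{cycle} is always a simple one.

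\subsection{The graphs}

\begin{lem}\label{graphs}
For all large $n$, there is a connected simple graph $\Theta_n$ of degree at most $d$ such that
\begin{enumerate}
\item[(E1)] its girth is at least $1000dn$, and $D^{1000}\leq|\Theta_n|\leq(2d)^{2000dn}$;
\item[(E2)] $\sum_{c\text{ even}}(3d)^{-|c|}\leq3$.
\end{enumerate}
Moreover, $\|A_0-\Pi\|\leq3/\sqrt d$, and all but $o(|\Theta_n|)$ vertices have degree $d$.
\end{lem}

\begin{proof}
Put $g=1000dn$ and $N=(2d)^{2g}$. In the configuration model for $d$-regular graphs on $N$ vertices, the expected number of cycles of length $l\geq3$ is
\[\frac1{2l}\prod_{i=0}^{l-1}\frac{(N-i)d(d-1)}{Nd-2i-1}\leq d^l.\]
Hence, with probability at least $1-1/g$, the sum of $(2d)^{-|\gamma|}$ over these cycles $\gamma$ is at most $g$. The graph is simple with probability bounded away from zero. By Friedman's theorem \cite{Fri}, a uniformly random simple $d$-regular graph has, with probability tending to $1$, all nontrivial adjacency eigenvalues of modulus at most $2\sqrt d$. Fix a graph with all three properties.

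Delete the vertices on cycles shorter than $g$. There are at most $g^2(2d)^g=o(N)$ of them. By the eigenvalue bound, a set $U$ of at most $N/2$ vertices has at least $|U|$ boundary edges. If $U$ is a union of components of the remaining graph, these edges end at deleted vertices, so $|U|=o(N)$. It follows that one component $\Theta_n$ has $N-o(N)$ vertices. It satisfies (E1) and the assertion about degrees. Compressing the adjacency matrix gives $\|A_0-\frac{|\Theta_n|}N\Pi\|\leq2/\sqrt d$.

Finally, $\sum_{\gamma\subset\Theta_n}(3d)^{-|\gamma|}\leq g(2/3)^g\leq1$. An even set is an edge-disjoint union of cycles, so the sum in (E2) is at most $\prod_\gamma(1+(3d)^{-|\gamma|})\leq3$.
\end{proof}

\subsection{The signings}

We use the following lemma of Bilu and Linial. Our application of it follows their treatment of random signings; see also \cite{ACKM}, where many signings are controlled at once.

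\begin{lem}\cite[Lemma 3.3]{BL}\label{BL}
Let $W$ be a real symmetric matrix with zero diagonal whose rows have $\ell_1$ norm at most $\Delta$, and let $0<\alpha\leq\Delta$. Suppose that
\begin{equation}\label{discrepancy}
|\langle W1_U,1_{U'}\rangle|\leq\alpha\sqrt{|U||U'|}
\end{equation}
for all disjoint sets of indices $U,U'$. Then $\|W\|\leq C\alpha(1+\log(\Delta/\alpha))$ for an absolute constant $C$.
\end{lem}

For $4\rho\leq\theta\leq1$, put
\[\lambda(\theta)=\frac{(d-1)\theta+\theta^{-1}}d.\]
Note that $\theta\leq\lambda(\theta)\leq\min(1,\theta+\rho)$.

\begin{prop}\label{signings}
Let $\eta>0$. For all large $n$, there is a function $\zeta_n$ from the edges of $\Theta_n$ to $Z_n$ such that
\begin{enumerate}
\item[(E3)] $\rank\zeta_n(c)=|c|$ for each set $c$ of at most $D^{100}$ edges;
\item[(E4)] $\|A_B-\theta_B\Pi\|\leq\rho$ for each $B\in V_n$;
\item[(E5)] if $\theta_B\geq4\rho$, the largest eigenvalue of $A_B$ is within $\eta$ of $\lambda(\theta_B)$.
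\end{enumerate}
\end{prop}

\begin{proof}
Write $N=|\Theta_n|$, so that $\log N=O(n)$. Set $\zeta_n(e)=u_ev_e^T$ with all $u_e,v_e\in\F^k$ independent and uniform. We show that each property holds with probability tending to $1$.

There are at most $(dN)^{D^{100}}=2^{o(k)}$ nonempty sets of at most $D^{100}$ edges. The sum of the $u_e$ over any one of them vanishes with probability $2^{-k}$. So, with probability tending to $1$, any $D^{100}$ of the $u_e$ are linearly independent, and likewise for the $v_e$. This gives (E3).

For fixed $B$, the signs $B(\zeta_n(e))$ are independent with mean $\theta_B$, by \eqref{bias}. Put $W=d(A_B-\theta_BA_0)$ and $\alpha=6\sqrt{d\log d}$. By the Cauchy-Schwarz inequality, it suffices to check \eqref{discrepancy} when $U\cup U'$ spans a connected subgraph. Put $s=|U|+|U'|$. The number of edges from $U$ to $U'$ is at most $d\min(|U|,|U'|)$.

By the girth bound, a subgraph with minimum degree at least $3$ has at least $2^{500dn-1}\geq D^{499}$ vertices. So if $s<D^{499}$, there are at most $2s\leq4\max(|U|,|U'|)$ edges from $U$ to $U'$, and hence at most $2\sqrt{d|U||U'|}$. Then \eqref{discrepancy} holds automatically. If $s\geq D^{499}$, Hoeffding's inequality bounds the probability of failure by $2\exp(-\alpha^2s/4d)=2d^{-9s}$. There are at most $N(2d^2)^s$ such connected pairs of size $s$, and $2^{D^{400}}$ matrices $B$. The total probability of failure therefore tends to $0$. Lemma \ref{BL} gives $\|W\|/d\leq C'h^{3/2}2^{-h}\leq\rho/2$, with $C'$ absolute. Together with Lemma \ref{graphs}, this proves (E4).

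For (E5), let $\xi$ be the constant unit vector and fix $l\geq1$. Changing one sign changes $\langle A_B^l\xi,\xi\rangle$ by $O(1/N)$. By the bounded differences inequality, this number is within $N^{-1/4}$ of its mean except with probability $2\exp(-c\sqrt N)$, where $c=c(d,l)>0$. As $\sqrt N\geq D^{500}$, we may assume this for all $B$ at once.

To compute the mean, let $P$ be the simple random walk operator on the $d$-regular tree with root $o$, and let $f(v)=\theta_B^{\operatorname{dist}(o,v)}$. All but $o(N)$ of the balls of radius $l$ in $\Theta_n$ are isomorphic to balls in this tree. The edges that a walk in a tree traverses an odd number of times are those between its endpoints. Hence $\langle A_B^l\xi,\xi\rangle=(P^lf)(o)+o(1)$, uniformly in $B$. We may assume the same for $l+1$.

Suppose that $\theta_B\geq4\rho$, and put $\lambda=\lambda(\theta_B)$. Then $(P-\lambda)f=(\theta_B-\lambda)\delta_o$. Since $P$ has norm at most $2/\sqrt d\leq\rho$ on $\ell_2$, for large $n$ we get
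\[|\langle A_B^l(A_B-\lambda)\xi,\xi\rangle|\leq2\rho^l.\]
By (E4), the largest eigenvalue $\lambda_B$ of $A_B$ is within $\rho$ of $\theta_B$, and all others lie in $[-\rho,\rho]$. Let $w$ be the mass of $\lambda_B$ in the spectral measure of $\xi$. From $\theta_B-\rho\leq\langle A_B\xi,\xi\rangle\leq w\lambda_B+\rho$ we get $w\geq\frac25$. The other eigenvalues contribute at most $2\rho^l$ to the displayed quantity, so $w\lambda_B^l|\lambda_B-\lambda|\leq4\rho^l$. As $\lambda_B\geq3\rho$, this gives $|\lambda_B-\lambda|\leq10\cdot3^{-l}$, which is at most $\eta$ for a suitable $l$.
\end{proof}

\begin{cor}\label{small}
If (E4) holds, then
\begin{enumerate}
\item the compression of $A_0$ to a set of at most $\rho|\Theta_n|$ vertices has norm at most $2\rho$;
\item every element of $Z_n$ equals $\zeta_n(c)$ for some even set $c$.
\end{enumerate}
\end{cor}

\begin{proof}
The compression of $\Pi$ has norm at most $\rho$, which gives (1). If $B$ is trivial on $\zeta_n(c)$ for all even $c$, then its signing is a coboundary, so $A_B$ is conjugate to $A_0$ by a diagonal matrix of signs. But for $B\neq0$ we have $\|A_B\|\leq\frac12+\rho<1-\rho\leq\|A_0\|$. This gives (2).
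\end{proof}

\section{Small Cancellation Geometry}

In this section, we place the graphs in a Cayley graph and show that their translates are arranged in a rooted forest. This ordering plays the role of the overlap lemma in \cite{OAI}. We will need the additional fact that each translate has at most one parent. Throughout, $(\Theta_n,\zeta_n)_{n\in\mathcal N}$ is a family of connected graphs of degree at most $d$ satisfying (E1)--(E5), where $\mathcal N$ is a set of positive integers.

\subsection{Labellings and diagrams}

A labelling by a finite set $S$ assigns a letter of $S^{\pm1}$ to each oriented edge, with reversal corresponding to inversion. It is \emph{reduced} if the edges leaving each vertex have distinct labels. The next lemma is a form of Osajda's theorem \cite{Osa}. We include a proof, by the same method, because our hypotheses differ slightly from his.

\begin{lem}\label{labelling}
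There are a finite set $S$, depending only on $d$, and a reduced labelling of $\bigsqcup_n\Theta_n$ such that, for each $n$, the label of a nonbacktracking path of length $n$ in $\Theta_n$ is not the label of any other path in the union.
\end{lem}

\begin{proof}
Let $S=\{1,\ldots,2d\}\times\{1,\ldots,R\}$. Orient the edges and use a proper edge coloring for the first coordinate, so that the labelling is reduced. Suppose that the graphs $\Theta_m$ with $m<n$ have been labelled in any admissible way. Choose the second coordinates on $\Theta_n$ independently and uniformly.

For $m<n$, a bad event of length $m$ is that a given nonbacktracking path of length $m$ in $\Theta_n$ has the label of a path in $\Theta_m$. Its probability is at most $|\Theta_m|d^mR^{-m}$. A bad event of length $n$ is that two given distinct nonbacktracking paths of length $n$ in $\Theta_n$ have the same label. By reducedness, this is possible only if their $i$th edges are different for every $i$. It then imposes $n$ equations between distinct random symbols, with each symbol occurring at most twice. So its probability is at most $R^{-n/2}$.

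By (E1), there is an explicit $C=C(d)$ such that an event of length $m$ has probability at most $C^mR^{-m/2}$ and involves at most $2m$ edges, and each edge is involved in at most $C^m$ events of length $m$. Give these events the weight $x=(4C)^{-m}$. The product of $1-x$ over all events involving a given edge is at least $1-\sum_m4^{-m}\geq\frac23$. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} therefore applies if $C^mR^{-m/2}\leq(4C)^{-m}(\frac23)^{2m}$, that is, if $R\geq81C^4$.
\end{proof}

Let $\Gamma$ be the group generated by $S$ with the labels of closed paths as relators. Let $X$ be its Cayley graph, regarded as a geodesic metric space. Write $o$ for the identity vertex and $|v|$ for the distance from $o$ to $v$. A \emph{copy} is the image $b$ of a label-preserving map $\Theta_n\rightarrow X$, and we put $n(b)=n$. The labelling satisfies the graphical condition $C'(\frac1{100})$. We use the following standard facts, for which see \cite[Section 2]{GS}.
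\begin{itemize}
\item Each map $\Theta_n\rightarrow X$ is an isometric embedding with convex image.
\item Each cycle in $X$ bounds a \emph{reduced disc diagram}. This is a diagram homeomorphic to a disc, in which the boundary of each face maps to a cycle in a copy, and faces sharing an edge belong to different copies.
\item (Strebel's formula.) In a disc diagram with at least two faces, suppress the vertices of degree two and call the resulting edges arcs. If a face $F$ has $e(F)$ exterior arcs and $i(F)$ interior arcs, then
\begin{equation}\label{strebel}
6=2\sum_v(3-\deg v)+\sum_F\bigl(6-2e(F)-i(F)\bigr).
\end{equation}
\end{itemize}
By Lemma \ref{labelling}, a copy determines its identification with $\Theta_n$. Hence exactly $|\Theta_n|$ copies of $\Theta_n$ contain $o$. Moreover,
\begin{equation}\label{piece}
\parbox{0.8\textwidth}{distinct copies $b$ and $b'$ share no nonbacktracking path of length $\min(n(b),n(b'))$.}
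\end{equation}
Thus a face belonging to $b$ has perimeter at least $100n(b)$, while its interior arcs are shorter than $n(b)$. Faces are embedded, so $i(F)\geq\max(e(F),1)$ in \eqref{strebel}.

The next lemma is a variant of Strebel's description of geodesic bigons.

\begin{lem}\label{bigon}
Let $\gamma$ and $\gamma'$ be geodesics in $X$ starting at $o$. Suppose that either
\begin{enumerate}
\item[(a)] they arrive at the same point from different directions, or
\item[(b)] they end at distinct vertices of a copy $b_0$, and meet $b_0$ only at their ends.
\end{enumerate}
Then some copy $b$ contains terminal segments of length $40n(b)$ of both.
\end{lem}

\begin{proof}
Discard the parts of $\gamma$ and $\gamma'$ before their last common point $u$ other than the endpoint. In case (a), they now form a cycle, and we take a reduced disc diagram for it. If it has one face, we are done.

In case (b), they form a cycle together with a simple path in $b_0$. Among reduced disc diagrams with boundary $\gamma\sigma\gamma'^{-1}$, where $\sigma$ is any path mapping into $b_0$, choose one with the fewest faces. No face $F$ belonging to $b_0$ has an edge on $\sigma$. Otherwise, removing that edge from $\sigma\cup\partial F$ leaves a connected graph that maps into $b_0$. A simple path in this graph between the ends of $\sigma$ would bound, with $\gamma$ and $\gamma'$, a smaller diagram. Now attach an auxiliary face $F_0$ along $\sigma$, with one new exterior arc. By \eqref{piece}, the bound on the interior arcs of the original faces remains valid.

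Call a face special if it is $F_0$, or if one of its exterior arcs has in its interior either $u$ or the common endpoint from (a). There are at most two special faces. Each contributes at most $3$ to \eqref{strebel}, with equality only if $e=i=1$. An exterior arc of any other face is geodesic, so it makes up at most half of the perimeter. Such a face has $i\geq50$ if $e\leq1$. It therefore contributes at most $0$, with equality only if $e=i=2$. By \eqref{strebel}, equality holds everywhere, there are two special faces, and all vertices have degree three.

In case (a), let $F$ be the special face at the endpoint. In case (b), $\sigma$ is a single arc, and we let $F$ be the face across it from $F_0$. In both cases $\partial F$ consists of terminal segments of $\gamma$ and $\gamma'$ and at most two interior arcs. Let $b$ be the copy of $F$. Each of the two segments has length at most $\frac12|\partial F|$, so each has length at least $\frac12|\partial F|-2n(b)\geq40n(b)$.
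\end{proof}

\subsection{The forest of copies}

\begin{defn}
A vertex $x$ of a copy $b$ is an \emph{entry} if some geodesic from $o$ to $x$ meets $b$ only in $x$. The height $\hgt(b)$ is the maximum of $|x|$ over the entries. A vertex $v\in b$ is \emph{deep} in $b$ if $|v|\geq\hgt(b)+10n(b)$, and \emph{shallow} in $b$ otherwise. We call $b$ a \emph{parent} of a copy $b'\neq b$ if $b'$ contains a vertex that is deep in $b$.
\end{defn}

By convexity, a geodesic from $o$ to $v\in b$ reaches $b$ at an entry and then stays in $b$. So at least its last $|v|-\hgt(b)$ edges lie in $b$. By Lemma \ref{bigon}(b), two distinct entries of $b$ lie together in another copy. Their distance is therefore less than $n(b)$.

\begin{prop}\label{forest}\leavevmode
\begin{enumerate}
\item Each vertex is deep in at most one copy, and $o$ is deep in none.
\item The shallow vertices of $b$ lie in a ball of radius $12n(b)$ in $b$. In particular, they span a forest.
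\item Each copy has at most one parent, and the parent has smaller height. Copies containing $o$ have no parent.
\item $X$ has a spanning tree such that each remaining edge lies in a copy in which both of its endpoints are deep.
\end{enumerate}
\end{prop}

\begin{proof}
If $v$ is deep in $b$, the last $10n(b)$ edges of any geodesic from $o$ to $v$ lie in $b$. So (1) follows from \eqref{piece}. Every entry $x$ has $|x|>\hgt(b)-n(b)$. A shallow vertex is therefore within $11n(b)$ of some entry, which gives (2).

For (3), let $v\in b'$ be deep in $b\neq b'$. A geodesic from $o$ to $v$ reaches $b'$ at an entry $x$, and the distance from $x$ to $v$ is less than $n(b)$ by \eqref{piece}. Thus $x\in b$ and $|x|>\hgt(b)+9n(b)$, so $\hgt(b')>\hgt(b)$. In particular, a copy containing $o$, having height zero, has no parent. Let $\gamma$ be the part of the geodesic from $o$ to $x$.

Let $\gamma'$ be any geodesic from $o$ that meets $b'$ exactly in its endpoint $x'$. We claim that its last $9n(b)$ edges lie in $b$. If $x'=x$, this follows from $|x|>\hgt(b)+9n(b)$. If $x'\neq x$, apply Lemma \ref{bigon}(b) to $\gamma$ and $\gamma'$. The resulting copy shares a long terminal segment of $\gamma$ with $b$, so it equals $b$ by \eqref{piece}. This proves the claim. By \eqref{piece} again, at most one copy $b$ has the property in the claim.

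For (4), choose for each vertex $v\neq o$ one edge to a vertex closer to $o$. These edges form a spanning tree. For any other edge, either its midpoint or its endpoint farther from $o$ is the end of two geodesics as in Lemma \ref{bigon}(a) whose union contains that edge. The resulting copy $b$ contains the edge, and both endpoints $v$ satisfy $|v|\geq\hgt(b)+38n(b)$.
\end{proof}

\subsection{A central extension}

Put $Z=\bigoplus_{n\in\mathcal N}Z_n$, so that $\widehat Z=\prod_nV_n$.

\begin{prop}\label{central}
There is a central extension $1\rightarrow Z\rightarrow\widetilde\Gamma\rightarrow\Gamma\rightarrow1$, with $\widetilde\Gamma$ generated by $S$, such that
\begin{enumerate}
\item the label of a closed path in $\Theta_n$ represents the sum of $\zeta_n$ along it;
\item if $z\in Z$ has word length at most $L$, then its component in $Z_n$ is $\zeta_n(c)$ for an even set $c$ of at most $2L$ edges of $\Theta_n$.
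\end{enumerate}
\end{prop}

\begin{proof}
We first construct a function $y$ from the edges of $X$ to $Z$ that differs from $\zeta_{n(b)}$ by a coboundary on each copy $b$. Say that $b$ owns those of its edges that have an endpoint deep in $b$. An edge has at most one owner, as two owners would be parents of each other. Set $y=0$ on edges without an owner, and proceed by induction on height. An edge of $b$ not owned by $b$ has no owner or is owned by the parent of $b$, so $y$ is already defined on it. These edges form a forest. On it, $y-\zeta_{n(b)}$ is therefore the coboundary $\delta\phi$ of some $Z$-valued function $\phi$ on the vertices of $b$. Set $y=\zeta_{n(b)}+\delta\phi$ on the rest of $b$.

Let $\mathcal R$ be the kernel of the map from the free group $F(S)$ to $\Gamma$. Summing $y$ along closed paths at $o$ defines a homomorphism $\mathcal R\rightarrow Z$. On every conjugate of the label of a closed path in $\Theta_n$, its value is the sum of $\zeta_n$ along that path. These conjugates generate $\mathcal R$, so the homomorphism is invariant under conjugation by $F(S)$. It is onto by Corollary \ref{small}. The quotient $\widetilde\Gamma$ of $F(S)$ by its kernel satisfies (1).

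For (2), we have $z=y(c')$ for an even set $c'$ of at most $L$ edges of $X$. It suffices to write $c'$, modulo two, as a sum of cycles in copies with total length at most $2|c'|$. We can then take $c$ to be the sum of the pullbacks of those cycles that lie in copies of $\Theta_n$. If $c'$ is nonempty, take a reduced disc diagram for a cycle in $c'$. By \eqref{strebel}, it is a single face $F$ or has a face $F$ with $e(F)=1$ and $i(F)\leq3$. Adding $\partial F$ to $c'$ decreases $|c'|$ by at least $\frac12|\partial F|$. Induction finishes the proof.
\end{proof}

\section{Construction of the Idempotents}

In this section, we extend $\widetilde\Gamma$ by two groups of lamps and define the operator $T$. We estimate $T$ on $\ell_r$ and on $\ell_2$, and then interpolate.

\subsection{Codes and lamps}

A \emph{type} is a subset of $S^{\pm1}$ with at most $d$ elements. Identify the set $\mathcal T$ of types with a set of nonzero vectors in a finite $\F$-vector space $H_0$. Embed $H_0$ in $H=\F^m$, where $m$ is large enough that $(|H_0|/|H|)^\rho\leq\frac14$. Orthogonal complements refer to the standard dot product. For a vertex $v$ of $\Theta_n$, let $t_n(v)\in\mathcal T$ be the set of labels of the edges leaving $v$. Thus $t_n\in H^{\Theta_n}$.

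\begin{lem}\label{codes}
For all large $n$, there is a subspace $C_n\subset H^{\Theta_n}$ of dimension $D^{20}$ such that
\begin{enumerate}
\item[(C1)] each nonzero $c\in C_n$ takes values in $H_0$ at no more than $\rho|\Theta_n|$ vertices;
\item[(C2)] each $H$-valued function on a ball of radius $12n$ extends to an element of $C_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N=|\Theta_n|$ and take a uniformly random linear map $\F^{D^{20}}\rightarrow H^{\Theta_n}$. The probability that the image of some nonzero vector has more than $\rho N$ values in $H_0$ is at most $2^{D^{20}}2^N4^{-N}$. A ball of radius $12n$ has at most $D^{13}$ vertices. So the probability that the restriction to some such ball is not onto is at most $N2^{mD^{13}-D^{20}}$. Both bounds tend to $0$.
\end{proof}

From now on, assume that $C_n$ has been chosen for each $n\in\mathcal N$. By (C1) we have $t_n\notin C_n$. Put $C_n^+=C_n\oplus\F t_n$. We write $t_b$, $C_b$, and $C_b^+$ for the corresponding objects on a copy $b$.

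\begin{lem}\label{extension}
Each element of $C_{b_0}$ extends to a function $x:\Gamma\rightarrow H$ with $x|_b\in C_b$ for all copies $b$. The same holds for the spaces $C_b^+$.
\end{lem}

\begin{proof}
After a translation, $o\in b_0$, so $b_0$ has no parent. Set $x=0$ at the vertices outside $b_0$ that are deep in no copy. Treat the copies $b\neq b_0$ in order of height. By Proposition \ref{forest}, the vertices of $b$ at which $x$ is already defined are exactly the shallow ones, and (C2) extends $x$ over $b$.
\end{proof}

The abelian lamps are those of \cite{OAI,Yu26}. Put
\[\Omega=\{x\in H^\Gamma:x|_b\in C_b^+\text{ for all }b\},\qquad M=\widehat\Omega=\Bigl(\bigoplus_\Gamma H\Bigr)\Big/\sum_b(C_b^+)^\perp.\]
For $v\in\Gamma$ and $t\in\mathcal T$, let $Q_{v,t}\in\C M$ be the projection whose Fourier transform is the indicator function of $\{x\in\Omega:x(v)=t\}$. It is an average of group elements with signs, so its $\ell_1$ norm is at most $1$.

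\begin{defn}
Let $\Lambda$ be the group generated by copies $H_{v,t}$ of $H$, for $v\in\Gamma$ and $t\in\mathcal T$, subject to the following relations for each copy $b$:
\begin{itemize}
\item the groups $H_{v,t_b(v)}$ with $v\in b$ commute with one another;
\item the resulting homomorphism $H^b\rightarrow\Lambda$ is trivial on $C_b^\perp$.
\end{itemize}
Let $P_{v,t}\in\C\Lambda$ be the average of the elements of $H_{v,t}$.
\end{defn}

\begin{prop}\label{free}\leavevmode
\begin{enumerate}
\item For each copy $b$, the map $H^b/C_b^\perp\rightarrow\Lambda$ is injective.
\item The free product $K=\mathop{\ast}_{t\in\mathcal T}H_{o,t}$ embeds in $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
A function $x$ with $x|_b\in C_b$ for all $b$ defines a character of $\Lambda$, sending $a\in H_{v,t}$ to $(-1)^{a\cdot x(v)}$. By Lemma \ref{extension}, these characters separate the points of $H^b/C_b^\perp$. This proves (1).

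For (2), we construct a retraction $\Lambda\rightarrow K$. By Proposition \ref{forest}(3), following parents from a copy $b$ leads to a unique copy $b_0$ without a parent. Define the color of $b$ to be $t_{b_0}(o)$ if $o\in b_0$, and some fixed type otherwise. We will define homomorphisms $\phi_{v,t}:H_{v,t}\rightarrow K$ such that, for each $b$, all $\phi_{v,t_b(v)}$ with $v\in b$ take values in the free factor indexed by the color of $b$.

Let $\phi_{o,t}$ be the inclusion of the factor indexed by $t$. For $v\neq o$, let $\phi_{v,t}$ be trivial unless $v$ is deep in a copy $b$ and $t=t_b(v)$. We define the remaining maps by induction on the height of $b$. A shallow vertex $v$ of $b$ is $o$, or is another vertex deep in no copy, or is deep in the parent of $b$, which has the same color. In each case $\phi_{v,t_b(v)}$ is already defined and takes values in the required factor. Regard these maps as $m\times m$ matrices over $\F$. For each $i$, their $i$th rows form an $H$-valued function on the shallow vertices. Extend it to an element of $C_b$ by (C2), and use the extension to define the $i$th rows at the deep vertices.

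The maps $\phi_{v,t_b(v)}$ with $v\in b$ now take values in one abelian factor. The map that they induce on $H^b$ vanishes on $C_b^\perp$. So all relations of $\Lambda$ are respected.
\end{proof}

The group $\Gamma$ acts on $M$ and $\Lambda$ by translation. Define
\[G=(M\times\Lambda)\rtimes\widetilde\Gamma.\]
It is generated by $S$ and the finitely many lamps at $o$, and $Z$ is central in it. Define a self-adjoint element of $\C G$ by
\[T=\frac1d\sum_{s\in S^{\pm1}}E_s\,s\,E_{s^{-1}},\qquad\text{where }E_s=\sum_{t\ni s}Q_{o,t}P_{o,t}.\]

\subsection{The norm on $\ell_r$}

\begin{prop}\label{norm}
Let $r\in(1,\infty)$. If $m$ is large enough in terms of $r$, $d$, and $|S|$, then $\|T\|_r\leq2$.
\end{prop}

\begin{proof}
Choose representatives for the right cosets of $M\times K$ in $G$. Each element of $G$ is then uniquely $awg_0$, with $a\in M$, $w\in K$, and $g_0$ a representative. Let $Y_t$ be the set of elements for which the normal form of $w$ begins with a nontrivial element of $H_{o,t}$. The sets $Y_t$ are disjoint and invariant under left multiplication by $M$. Each coset $H_{o,t}g$ has exactly one point outside $Y_t$.

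On such a coset, $P_{o,t}$ is the matrix with all entries $|H|^{-1}$, and compressing to $Y_t$ removes one row and one column. Hence
\[\|P_{o,t}-1_{Y_t}P_{o,t}1_{Y_t}\|_r\leq\varepsilon:=|H|^{-1/r}+|H|^{-1/r'}.\]
Define operators $E_s'$ and $T'$ on $\ell_r(G)$ by using these compressions in place of $P_{o,t}$. Then $\|T-T'\|_r\leq4|S||\mathcal T|^2\varepsilon$, which is at most $1$ for large $m$.

The operator $E_s'$ is a direct sum of contractions on the spaces $\ell_r(Y_t)$ with $t\ni s$. It is therefore a contraction supported on $Y(s)=\bigcup_{t\ni s}Y_t$. Each point lies in at most $d$ of the sets $Y(s)$. By H\"older's inequality,
\[|\langle T'\xi,\xi'\rangle|\leq\frac1d\sum_s\|1_{Y(s^{-1})}\xi\|_{\ell_r}\|1_{Y(s)}\xi'\|_{\ell_{r'}}\leq\frac{d^{1/r}d^{1/r'}}d\|\xi\|_{\ell_r}\|\xi'\|_{\ell_{r'}}.\]
So $\|T'\|_r\leq1$.
\end{proof}

\subsection{The spectrum on $\ell_2$}

Write $A_{n,B}$ for the matrix $A_B$ on $\Theta_n$, and put
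\[w_n=\frac1{|C_n^+||C_n|}=2^{-2D_n^{20}-1}.\]

\begin{prop}\label{spectrum}
The spectrum of $T$ in $C^*_r(G)$ lies in the closure of the union of $[-3\rho,3\rho]$ and the spectra of the $A_{n,B}$. If $f$ is continuous on $\mathbb R$ and vanishes on $[-3\rho,3\rho]$, then for all $\chi=(B_n)\in\widehat Z$,
\[\widehat{f(T)}(\chi)=\sum_{n\in\mathcal N}w_n\Tr f(A_{n,B_n}).\]
\end{prop}

\begin{proof}
Choose lifts $\tilde v\in\widetilde\Gamma$ of the elements $v\in\Gamma$, with $\tilde o=1$. Define $z(v,s)\in Z$ by $\tilde vs=z(v,s)\widetilde{vs}$. The product of these elements along a closed path is the value of its label in $\widetilde\Gamma$. Put $J=M\times\Lambda\times Z$. For $\xi\in\ell_2(G)$, define $\xi_v\in\ell_2(J)$ by $\xi_v(g)=\xi(\tilde v^{-1}g)$. Then $(s\xi)_v=z(v,s)\xi_{vs}$, and $(g\xi)_v=(\tilde vg\tilde v^{-1})\xi_v$ for $g\in J$.

The Fourier transform on $M\times Z$ now writes $T$ as a direct integral over $\Omega\times\widehat Z$ of operators $T_{x,\chi}$ on $\ell_2(\Gamma,\ell_2(\Lambda))$. It sends $\delta_1$ to the constant section $\delta=\delta_o\otimes\delta_1$. Call the edge from $v$ to $vs$ \emph{open} if $x(v)$ and $x(vs)$ are types with $s\in x(v)$ and $s^{-1}\in x(vs)$. The matrix entry of $T_{x,\chi}$ at this edge is
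\[d^{-1}\chi(z(v,s))P_{v,x(v)}P_{vs,x(vs)}\]
if it is open, and zero otherwise. Each vertex meets at most $d$ open edges.

Call a copy $b$ \emph{active} if $x|_b=t_b$. An active copy is a connected component of the graph of open edges. On an inactive copy, $x|_b$ is zero or lies in $c+\F t_b$ for a nonzero $c\in C_b$. By (C1), at most $\rho|b|$ of its vertices then carry a type.

Consider the part of $T_{x,\chi}$ outside the active copies. Its norm is at most $d^{-1}$ times the norm of the adjacency operator of the open edges there. Split these edges using Proposition \ref{forest}(4). Those in the spanning tree form a forest of degree at most $d$, and contribute at most $2/\sqrt d\leq\rho$. The others lie in the deep parts of inactive copies. These parts are pairwise disjoint, so they contribute at most $2\rho$ by Corollary \ref{small}. This part of $T_{x,\chi}$ thus has norm at most $3\rho$.

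Now let $b$ be an active copy of $\Theta_n$. By Proposition \ref{free}(1), $\ell_2(\Lambda)$ splits into eigenspaces for the finite group $H^b/C_b^\perp$, indexed by $c\in C_b$. The component of $\delta_1$ in each has squared norm $|C_n|^{-1}$. On the eigenspace of $c$, the projection $P_{v,t_b(v)}$ is $1$ if $c(v)=0$, and $0$ otherwise. If $c\neq0$, the corresponding part of $T_{x,\chi}$ has norm at most $2\rho$, by (C1) and Corollary \ref{small}. If $c=0$, it is a multiple of the matrix on $b$ with entries $d^{-1}\chi(z(v,s))$. By Proposition \ref{central}(1), this matrix is conjugate to $A_{n,B_n}$ by a diagonal matrix of signs. This proves the assertion about the spectrum.

It also shows that $\langle f(T_{x,\chi})\delta,\delta\rangle$ vanishes unless $o$ lies in an active copy. If that copy identifies $o$ with $v\in\Theta_n$, the value is $|C_n|^{-1}f(A_{n,B_n})_{vv}$. There is one such copy for each pair $(n,v)$. By Lemma \ref{extension}, it is active with Haar probability $|C_n^+|^{-1}$. Integrating over $\Omega$ proves the formula for almost every $\chi$. By (E4), each $A_{n,B}$ has at most one eigenvalue outside $[-\rho,\rho]$, so the series converges uniformly. Both sides are thus continuous, and they agree everywhere.
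\end{proof}

\subsection{Interpolation}

\begin{thm}\label{idempotent}
Let $1<q<p<2$. The construction can be carried out, with $\mathcal N$ cofinite, so that there are a positive integer $j$ with $2^{-jq'}\leq(3d)^{-1}$ and an idempotent $e\in B^{p,*}_r(G)$ satisfying
\[\widehat e(\chi)=\sum_{n\in\mathcal N:\ \rank B_n\leq j}w_n\qquad\text{for all }\chi=(B_n)\in\widehat Z.\]
\end{thm}

\begin{proof}
For $r\in(1,p)$, define $\beta\in(0,1)$ by $\frac1p=\frac{1-\beta}r+\frac\beta2$. As $r\to1$, we have $\beta\to2/p'>2/q'$. Fix $r$ with $\beta>2/q'$. Let $\theta=2^{-j}$ be the largest power of $2$ with $\theta^{q'}\leq(3d)^{-1}$. As $h\to\infty$, we have $(5\rho)^\beta/\theta\to0$. Fix $h$ so large that
\begin{equation}\label{window}
2(5\rho)^\beta<\tfrac34\theta.
\end{equation}
In particular $\theta>13\rho$. Let $I$ be the number of integers $i\geq0$ with $2^{-i}\geq4\rho$. By \eqref{window}, we can fix $l$ with
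\begin{equation}\label{degree}
3^I\bigl(2(5\rho)^\beta\bigr)^l<\rho^I\bigl(\tfrac34\theta\bigr)^l.
\end{equation}
Put $\eta=(5\rho)^l$. The set $S$ depends only on $d$, so we may next fix $m$ as required above and in Proposition \ref{norm}. Let $\mathcal N$ be the set of $n$ for which there exist $\Theta_n$, $\zeta_n$, and $C_n$ satisfying (E1)--(E5), (C1), and (C2). It is cofinite by Lemma \ref{graphs}, Proposition \ref{signings}, and Lemma \ref{codes}. Choose such data and a labelling, and form $G$ and $T$.

Consider the real polynomial
\[f(z)=z^l\prod_{i=0}^{I-1}\bigl(z-\lambda(2^{-i})\bigr).\]
By Proposition \ref{spectrum}, (E4), and (E5), the spectrum of $T$ on $\ell_2(G)$ lies in $[-1,1]$, and each of its points is in $[-5\rho,5\rho]$ or within $\eta$ of some $\lambda(2^{-i})$ with $i<I$. Hence $\|f(T)\|_2\leq2^I(5\rho)^l$. Proposition \ref{norm} gives $\|f(T)\|_r\leq3^I2^l$. By the Riesz-Thorin theorem, $\|f(T)\|_p$ is at most the left side of \eqref{degree}. Since $f(T)^*=f(T)$, this also bounds its norm in $B^{p,*}_r(G)$.

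Each $\lambda(2^{-i})$ is at distance at least $\rho$ from the circle $|z|=\frac34\theta$. On that circle, $|f|$ is therefore at least the right side of \eqref{degree}. By the spectral mapping theorem, the circle misses the spectrum of $T$ in $B^{p,*}_r(G)$. Let $e$ be the Riesz idempotent for the part of the spectrum outside the circle. Its image in $C^*_r(G)$ is the corresponding spectral projection. By (E4), $A_{n,B}$ has exactly one eigenvalue outside the circle if $\rank B\leq j$, and none otherwise. The formula follows from Proposition \ref{spectrum}.
\end{proof}

\section{Failure of the $L_p$ Baum-Connes Conjecture}

In this section, we assemble the groups just constructed into one finitely presented group. Fix an effective enumeration $(q_i,p_i)_{i\geq1}$ of the rational pairs with $1<q_i<p_i<2$. Let $G_i$, $e_i$, and $j_i$ be given by Theorem \ref{idempotent} for the $i$th pair. Write $Z^{(i)}=\bigoplus_{n\in\mathcal N_i}Z_{i,n}$ for the central subgroup, and $V_{i,n}$ and $w_{i,n}$ for the associated duals and weights.

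\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{quotient} and \eqref{average}, the image of $e_i$ in $B^{p_i,*}_r(G_i/Z^{(i)})$ is an idempotent with trace $\sum_nw_{i,n}$. The binary expansion of this number has infinitely many ones, separated by unbounded gaps, so it is irrational.

All choices can be made by an algorithm with input $i$. The parameters $r,h,j,l,|S|,m$, with $r$ rational, are subject to explicit inequalities and one absolute lower bound on $h$. For each $n$ there are finitely many candidates for $(\Theta_n,\zeta_n,C_n)$. The conditions on them are decidable, since they are combinatorial or compare algebraic numbers. The labelling can be chosen one graph at a time by exhaustive search, since the proof of Lemma \ref{labelling} extends any admissible labelling of the earlier graphs.

The presentations of $\Gamma$, $M$, and $\Lambda$ therefore give a recursively enumerable presentation of $\bigoplus_iG_i/Z^{(i)}$. Such a group embeds in a finitely generated recursively presented group, and hence, by Higman's theorem \cite{Hig}, in a finitely presented group $G$. Given $p\in(1,\infty)$, choose $i$ with $p_i\leq\min(p,p')$. The image of $e_i$ in $B^p_r(G)$ has irrational trace. By Proposition \ref{rational}, no nonzero multiple of its class is in the image of $\mu_p$.
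\end{proof}

\section{Dependence on the Exponent}

In this section, we embed all the groups $G_i$ in one finitely generated group. We then show that a generic central quotient of it satisfies Theorem \ref{thmB}.

\subsection{A family of central quotients}

The next lemma adapts the wreath product embedding of Neumann and Neumann \cite{NN} so that it preserves a central subgroup and controls its distortion.

\begin{lem}\label{embedding}
Let $G_\infty$ be a group generated by elements $(g_y)_{y\in\mathbb Z}$, and let $Z_\infty$ be a central subgroup. Then $G_\infty$ embeds in a group $\mathbb G$ with three generators in which $Z_\infty$ is central. Moreover, an element of $Z_\infty$ with word length at most $L$ in $\mathbb G$ is a product of at most $9L^3$ elements $g_y^{\pm1}$.
\end{lem}

\begin{proof}
Let $\mathsf t$ be the permutation $(x,y)\mapsto(x,y+1)$ of $\mathbb Z^2$. Let $\mathsf u$ send $(x,0)$ to $(x+1,0)$ and fix the other rows. Form the semidirect product $W=G_\infty^{\mathbb Z^2}\rtimes\langle\mathsf t,\mathsf u\rangle$, using the unrestricted product. Define $\mathsf f(x,y)$ to be $g_y$ for $x\geq0$ and $1$ for $x<0$. The finitely supported functions $\mathbb Z^2\rightarrow Z_\infty$ whose values have product $1$ form a normal subgroup $W_0$ of $W$. Let $\mathbb G\leq W/W_0$ be generated by $\mathsf f,\mathsf t,\mathsf u$.

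The copy of $G_\infty$ at $(0,0)$ embeds in $W/W_0$, and its subgroup $Z_\infty$ is central there. The commutator of $\mathsf t^{-y}\mathsf f\mathsf t^y$ with $\mathsf u$ is $g_y$ at $(0,0)$ and trivial elsewhere. So $G_\infty\leq\mathbb G$.

A word of length at most $L$ representing $z\in Z_\infty$ is equal, in $W$, to a finitely supported function $\Phi:\mathbb Z^2\rightarrow Z_\infty$ whose values have product $z$. This function is a product of at most $L$ conjugates of $\mathsf f^{\pm1}$ by words of length at most $L$ in $\mathsf t$ and $\mathsf u$. On each row, such a conjugate is trivial for $x<-L$ and constant for $x\geq L$. On rows with $|y|>L$, it is trivial for $x<0$ and constant for $x\geq0$. Being finitely supported, $\Phi$ is therefore supported in $[-L,L]^2$. Each of its values is a product of at most $L$ elements $g_y^{\pm1}$, and $(2L+1)^2L\leq9L^3$.
\end{proof}

Apply the lemma to $G_\infty=\bigoplus_iG_i$ and $Z_\infty=\bigoplus_iZ^{(i)}$, where the $g_y$ enumerate the standard generators of all the $G_i$. Projecting $G_\infty$ onto the quotient $\widetilde\Gamma$ of $G_i$ and using Proposition \ref{central}(2), we obtain:
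\begin{equation}\label{support}
\parbox{0.82\textwidth}{if $z\in Z_\infty$ has word length at most $L$ in $\mathbb G$, then its component in $Z_{i,n}$ is $\zeta_n(c)$ for an even set $c$ of at most $18L^3$ edges.}
\end{equation}

Let $\mathcal P$ be the space of families $\omega=(\omega_{i,n})$ of subspaces $\omega_{i,n}\leq V_{i,n}$. It is a countable product of finite sets, and hence a compact metrizable space. Put
\[\mathbb G_\omega=\mathbb G\Big/\bigoplus_{i,n}\omega_{i,n}^\perp.\]
For a matrix $a$ over $\C\mathbb G$, write $a_\omega$ for its image over $\C\mathbb G_\omega$. By Lemma \ref{quotient}, \eqref{average}, and Theorem \ref{idempotent}, the image of $e_i$ in $B^{p_i,*}_r(\mathbb G_\omega)$ is an idempotent with trace
\[\alpha_i(\omega)=\sum_{n\in\mathcal N_i}w_{i,n}\frac{|\{B\in\omega_{i,n}:\rank B\leq j_i\}|}{|\omega_{i,n}|}.\]
The function $\alpha_i$ is continuous on $\mathcal P$.

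\subsection{The obstruction for small exponents}

\begin{prop}\label{meagre}
Fix $i$, an exponent $q\in[1,q_i]$, a matrix $a$ over $\C\mathbb G$, and integers $k_0$ and $k_1\neq0$. Then the set
\[\mathcal F=\bigl\{\omega\in\mathcal P:\|a_\omega^2-a_\omega\|_q\leq\tfrac1{20}\text{ and }\tau(\kappa(a_\omega))=k_0+k_1\alpha_i(\omega)\bigr\}\]
is closed and has empty interior.
\end{prop}

\begin{proof}
Whether a given element of $\mathbb G$ is trivial in $\mathbb G_\omega$ depends on finitely many coordinates of $\omega$. Testing on finitely supported vectors thus shows that $\|a_\omega^2-a_\omega\|_q$ is lower semicontinuous, so the first condition defines a closed set. The norms $\|a_\omega\|_q$ are uniformly bounded. By \eqref{kappa}, on that closed set $\tau(\kappa(a_\omega))$ is a uniform limit of the locally constant functions $\tau(\kappa_L(a_\omega))$. Hence $\mathcal F$ is closed.

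Suppose that $\omega^0$ is an interior point of $\mathcal F$. We drop the index $i$ from the data defining $G_i$, and put $\theta=2^{-j}$. For $n\in\mathcal N$ and a subspace $U\leq V_n$, let $\omega(U)$ be obtained from $\omega^0$ by changing its coordinate $(i,n)$ to $U$. For all large $n$, we have $\omega(U)\in\mathcal F$ for every $U$. Fix such an $n$ and put $L=D^{30}$. Below, $C$ denotes constants independent of $n$.

\emph{Step 1: the coefficients on $Z_n$.} The group $Z_n$ is a finite central subgroup of $G'=\mathbb G_{\omega(V_n)}$, and $\mathbb G_{\omega(U)}=G'/U^\perp$. Let $a'$ be the image of $a$ over $\C G'$. Let $\phi$ and $\phi_L$ be the restrictions to $Z_n$ of the coefficient functions of the sums of the diagonal entries of $\kappa(a')$ and $\kappa_L(a')$. By \eqref{kappa},
\begin{equation}\label{lq}
\|\phi-\phi_L\|_{\ell_{q_i}}\leq\|\phi-\phi_L\|_{\ell_q}\leq C5^{-L}.
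\end{equation}
Write $\widehat\phi(B)=\sum_{z\in Z_n}\phi(z)B(z)$. For each $U$ we have
\[\tau(\kappa(a_{\omega(U)}))=\sum_{z\in U^\perp}\phi(z)=\frac1{|U|}\sum_{B\in U}\widehat\phi(B),\]
and likewise for $\kappa_L$ and $\phi_L$. Apply this to $U=\{0\}$ and $U=\{0,B\}$. From \eqref{kappa} we get
\begin{equation}\label{sup}
\max_{B\in V_n}|\widehat\phi(B)-\widehat{\phi_L}(B)|\leq C5^{-L}.
\end{equation}
From $\omega(U)\in\mathcal F$ we get a scalar $c_0$ such that $\psi=\phi-c_0\delta_0$ satisfies
\begin{equation}\label{psi}
\widehat\psi(B)=\begin{cases}k_1w_n&\text{if }\rank B\leq j,\\0&\text{otherwise.}\end{cases}
\end{equation}
At most $2^{2jk}$ of the $2^{k^2}$ matrices $B$ have rank at most $j$. By Fourier inversion,
\begin{equation}\label{flat}
\max_{z\in Z_n}|\psi(z)|\leq|k_1|\,2^{2jk-k^2}.
\end{equation}

\emph{Step 2: finite propagation.} The matrix $\kappa_L(a)$ is supported on elements of $\mathbb G$ with word length at most $CL$. If such an element maps into $Z_n\leq G'$, then it lies in $Z_\infty$ and its image is its component in $Z_n$. For large $n$ we have $18(CL)^3\leq D^{100}$. By \eqref{support}, the function $\psi_L=\phi_L-c_0\delta_0$ is then supported on
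\[\mathcal Z=\{\zeta_n(c):c\text{ even},\ |c|\leq D^{100}\}.\]
Since $\theta^{q_i'}\leq(3d)^{-1}$, properties (E2) and (E3) give
\begin{equation}\label{moment}
\sum_{z\in\mathcal Z}\theta^{q_i'\rank z}\leq3.
\end{equation}
Also $|\mathcal Z|\leq(d|\Theta_n|)^{D^{100}}\leq2^{D^{101}}$ for large $n$.

\emph{Step 3: a random character of small rank.} Let $B=\sum_{l=1}^ju_lv_l^T$, with all $u_l,v_l\in\F^k$ independent and uniform. Its rank is always at most $j$. By \eqref{bias}, $\mathbb E\,B(z)=\theta^{\rank z}$ for all $z\in Z_n$. Using \eqref{psi} and \eqref{sup}, we obtain
\begin{align*}
|k_1|w_n=|\mathbb E\,\widehat\psi(B)|&\leq C5^{-L}+\Bigl|\sum_{z\in\mathcal Z}\psi_L(z)\theta^{\rank z}\Bigr|\\
&\leq C5^{-L}+\sum_{z\in\mathcal Z}|\phi_L(z)-\phi(z)|\,\theta^{\rank z}+\sum_{z\in\mathcal Z}|\psi(z)|.
\end{align*}
The first sum is at most $C5^{-L}$, by H\"older's inequality, \eqref{lq}, and \eqref{moment}. By \eqref{flat}, the second is at most $|k_1|2^{D^{101}+2jD^{200}-D^{400}}$, which is less than $5^{-L}$ for large $n$. Thus
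\[2^{-2D^{20}-1}=w_n\leq C5^{-D^{30}}\]
for all large $n\in\mathcal N$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Consider the sets $\mathcal F$ in Proposition \ref{meagre} for which the exponent is rational and $a$ has coefficients in $\mathbb Q(\sqrt{-1})$. There are countably many of them. By Baire's theorem, some $\omega\in\mathcal P$ lies in none. Put $G=\mathbb G_\omega$.

Given $1\leq q<p\leq2$, choose $i$ with $q<q_i<p_i<p$. Let $e$ be the image of $e_i$ in $B^{p,*}_r(G)$, so that $\tau(e)=\alpha_i(\omega)$. Suppose that $k_1\tau(e)=\tau_*(x)$ for some integer $k_1\neq0$ and $x\in K_0(B^q_r(G))$. Apply Lemma \ref{countable} to $x$, and lift the resulting matrix to $\mathbb Q(\sqrt{-1})[\mathbb G]$. Then $\omega$ belongs to one of the excluded sets, a contradiction.

This proves the main assertion, and (1) follows. For (2), let $R_s$ be the rational span of $\tau_*(K_0(B^{s,*}_r(G)))$. These spaces increase with $s\in[1,2]$, and $R_s$ lies in the rational span of $\tau_*(K_0(B^s_r(G)))$. By the main assertion they increase strictly, so $R_p/R_q$ is infinite-dimensional. The trace maps the rationalized cokernel in (2) onto $R_p/R_q$.
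\end{proof}

\section{Remarks on the Remaining Cases}

We close by indicating the limits of these results.

Theorem \ref{thmB} shows that the canonical comparison maps are not isomorphisms, and that the pairs $(K_0(B^p_r(G)),\tau_*)$ with $p\in[1,2]$ are pairwise non-isomorphic. We have not computed these $K$-groups, and we do not know whether they are non-isomorphic as abstract groups. Our method also does not address the separate conjecture in \cite{LY} that $B^{p,*}_r(G)\rightarrow B^p_r(G)$ always induces an isomorphism on $K$-theory.

Our groups have torsion and contain expanders, and we disprove only the surjectivity of $\mu_p$. We make no claim about injectivity, about torsion-free groups, or about exact groups.

Finally, the idempotent in Theorem \ref{thmA} depends on $p$. The error term $|H|^{-1/r'}$ in the proof of Proposition \ref{norm} forces the lamps to grow as $r$ approaches $1$, and at $r=1$ it does not decay at all. The construction therefore gives no counterexample to the Bost conjecture for $\ell_1(G)$. The recently announced proof of the $\ell_1$-Bass conjecture \cite{OAI2} suggests that this endpoint behaves differently.

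\begin{thebibliography}{99}

\bibitem{ACKM} N.~Agarwal, K.~Chandrasekaran, A.~Kolla, and V.~Madan. On the expansion of group-based lifts. arXiv:1311.3268.

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{AOP} A.~Austad, E.~Ortega, and M.~Palmstr{\o}m. $K$-theory invariance of $L^p$-operator algebras associated with \'etale groupoids of strong subexponential growth. arXiv:2410.05005.

\bibitem{Aus} T.~Austin. Rational group ring elements with kernels having irrational dimension. \emph{Proc. Lond. Math. Soc.}, 107:1424--1448, 2013.

\bibitem{BL} Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica}, 26:495--519, 2006.

\bibitem{Ch1} Y.~C. Chung. Quantitative $K$-theory for Banach algebras. \emph{J. Funct. Anal.}, 274:278--340, 2018. arXiv:1611.08790.

\bibitem{Ch2} Y.~C. Chung. Dynamical complexity and $K$-theory of $L^p$ operator crossed products. arXiv:1611.09000.

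\bibitem{CN} Y.~C. Chung and P.~W. Nowak. Expanders are counterexamples to the $\ell^p$ coarse Baum-Connes conjecture. arXiv:1811.10457.

\bibitem{Fri} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.}, 195(910), 2008.

\bibitem{Gro} M.~Gromov. Random walk in random groups. \emph{Geom. Funct. Anal.}, 13:73--146, 2003.

\bibitem{GS} D.~Gruber and A.~Sisto. Infinitely presented graphical small cancellation groups are acylindrically hyperbolic. \emph{Ann. Inst. Fourier}, 68:2501--2552, 2018. arXiv:1408.4488.

\bibitem{Hig} G.~Higman. Subgroups of finitely presented groups. \emph{Proc. Roy. Soc. London Ser. A}, 262:455--475, 1961.

\bibitem{HLS} N.~Higson, V.~Lafforgue, and G.~Skandalis. Counterexamples to the Baum-Connes conjecture. \emph{Geom. Funct. Anal.}, 12:330--354, 2002.

\bibitem{HS} S.~B. Hopkins and D.~Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. In \emph{Proc. 58th IEEE Symposium on Foundations of Computer Science}, 2017.

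\bibitem{Laf} V.~Lafforgue. $K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum-Connes. \emph{Invent. Math.}, 149:1--95, 2002.

\bibitem{LY} B.~Liao and G.~Yu. $K$-theory of group Banach algebras and Banach property RD. arXiv:1708.01982.

\bibitem{Luck} W.~L\"uck. The relation between the Baum-Connes conjecture and the trace conjecture. \emph{Invent. Math.}, 149:123--152, 2002.

\bibitem{MNS} E.~Mossel, J.~Neeman, and A.~Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields}, 162:431--461, 2015.

\bibitem{NN} B.~H. Neumann and H.~Neumann. Embedding theorems for groups. \emph{J. London Math. Soc.}, 34:465--479, 1959.

\bibitem{OAI} OpenAI. An irrational-trace counterexample to reduced Baum-Connes. Preprint, 23 September 2026. \texttt{github.com/openai/math}.

\bibitem{OAI2} OpenAI. The $\ell^1$-Bass conjecture for discrete groups. Preprint, 5 October 2026. \texttt{github.com/openai/math}.

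\bibitem{Osa} D.~Osajda. Small cancellation labellings of some infinite graphs and applications. \emph{Acta Math.}, 225:159--191, 2020.

\bibitem{WXYZ} J.~Wang, Z.~Xie, G.~Yu, and B.~Zhu. $\ell^p$-coarse Baum-Connes conjecture for $\ell^q$-coarse embeddable spaces. arXiv:2411.15070.

\bibitem{Yu26} G.~Yu. Projections in reduced group $C^*$-algebras with prescribed trace values in $(0,1)$. arXiv:2610.35674.

\bibitem{ZZ} J.~Zhang and D.~Zhou. $L^p$ coarse Baum-Connes conjecture and $K$-theory for $L^p$ Roe algebras. arXiv:1909.08712.

\end{thebibliography}
\end{document}
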